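# A short proof of the Izumi–Kitamura–Masuzawa spanner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi, Kitamura and Masuzawa broke the quadratic time–message barrier for distributed minimum spanning trees by giving a message-efficient construction of $(\alpha,\beta)$-spanners. We give a short, self-contained proof of their spanner theorem for its full parameter range. The main step is a sampling lemma: in one round, a network can choose $\tilde O(nk)$ edges that span all but $\tilde O(n/k)$ of its edges with stretch $O(\log^2 n)$. This removes the main difficulty of the original proof, the correlation between the sample and a decomposition computed from it.

## 1. Introduction

We work in the CONGEST-KT$_1$ model. The network is a connected simple graph $G=(V,E)$ with $n\ge2$ vertices and $m$ edges. In each synchronous round, a vertex may send an $O(\log n)$-bit message to each neighbor. Each vertex knows $n$, its own $O(\log n)$-bit identifier (ID), and its neighbors' IDs. Randomness is private.

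A spanning subgraph $H$ is an *$(\alpha,\beta)$-spanner* if $\operatorname{dist}_H(u,v)\le\alpha\operatorname{dist}_G(u,v)+\beta$ for all $u,v$.

### Previous results

King, Kutten and Thorup [9] constructed a minimum spanning tree (MST) with $\tilde O(n)$ messages in $\tilde O(n)$ rounds. Gmyr and Pandurangan [6] and Ghaffari and Kuhn [5] used $\tilde O(\min\{m,n^{3/2}\})$ messages and $\tilde O(D+\sqrt n)$ rounds, where $D$ is the diameter.

Izumi, Kitamura and Masuzawa [8, Theorem 1.1] proved the following for $0\le\lambda\le\kappa\le1/2$. With probability $1-o(1)$, one can construct an $(\alpha,\beta)$-spanner with
$$\alpha=\tilde O(n^\lambda),\qquad \beta=\tilde O(n^{1-\kappa-\lambda}+n^{1-2\kappa+\lambda})$$
in $\tilde O(\alpha+\beta+n^\kappa)$ rounds, using $\tilde O(\min\{m,n^{1+\kappa}\})$ messages. By known reductions, they obtain for example an MST with $\tilde O(n^{4/3})$ messages in $\tilde O(\sqrt n+n^{1/6}D)$ rounds. I know of no other proof of their theorem.

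We prove it in the following form. Their statement is the case $k=\lceil n^\kappa\rceil$, $d=\lceil n^\lambda\rceil$.

**Theorem.** *For all integers $k,d\ge1$, there is an algorithm that, with probability $1-O(1/\log n)$, constructs an $(\alpha,\beta)$-spanner with*
$$\alpha=O(d\log^3n),\qquad \beta=O\Big(\Big(\frac n{kd}+\frac{nd}{k^2}\Big)\log^6n\Big)$$
*in $O((\alpha+\beta)\log n+k\log^2n)$ rounds, using $O(\min\{m,nk\}\log^3n)$ messages. The message bound also bounds the number of spanner edges.*

### What is new

The contribution is a simpler algorithm and proof; the exponents are those of [8]. We keep their outline:

1. Sample edges.
2. Decompose the sample into low-diameter clusters.
3. Add the edges at low-degree vertices on cluster boundaries.
4. Find the remaining inter-cluster edges by sketching.
5. Merge the clusters for which sketching did not find them all.

The difficulty is to show that few inter-cluster edges remain to be found, although the clusters depend on the sample. In [8], this takes several layers:

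- A preliminary clustering is built, one degree class at a time.
- Its clusters are split to balance their sizes, and made disjoint by introducing virtual vertices.
- These clusters are contracted, and the decomposition is run on the resulting multigraph.
- Parts are tested for "admissibility", and admissible parts are handled by a union bound over all pairs of "moderate" sets in all pairs of degree classes.

We use none of these layers. We show that only $\tilde O(n/k)$ edges of $G$ have endpoints more than $O(\log^2n)$ apart in the sample (Lemma 2). We then widen the cluster boundaries to that distance. For *every* partition, an inter-cluster edge either is one of these few edges or has both ends in the widened boundary. So it does not matter how the partition depends on the sample.

The algorithm runs directly on $G$. The proof invokes no outside theorem; the standard tools are proved here too.

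### Sources of ideas

The two-case argument in Lemma 1 is adapted from the clustering in [8]. Random budgets reduce it to one round without degree classes.

Lemma 2 is a distance analogue, for a slightly larger sample, of the theorem of Holm et al. [7] that random $k$-out sampling leaves $O(n/k)$ inter-component edges. Its proof combines backwards analysis [3] with the girth argument for spanners [2]. For connectivity, Chen and Chen [4] use a similar degree-weighted charging of bridges.

Lemma 3 is the random-shift decomposition of [10, 11]. Lemma 4 is the XOR sketch of [1, 9].

### Conventions

Degrees always refer to $G$, and edge sets are identified with spanning subgraphs. A vertex *marks* an incident edge by sending a message over it. Thus both endpoints know whether an edge is marked. The output $H$ consists of all marked edges. Put
$$\ell=\lceil\log_2n\rceil,\qquad \sigma=5\ell^2,\qquad R=20\sigma d\ell,\qquad Q=\ell^3\Big(\frac n{k^2}+\frac n{kd^2}\Big).$$
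We will obtain $\alpha=4R$ and $\beta=2RQ$.

## 2. A sample that stretches few edges

Each vertex $v$ independently draws a *budget* $w(v)\in\{1,\dots,2n\}$ with
$$\Pr[w(v)\ge x]=\min\{1,8\ell/x\}\qquad(x=1,\dots,2n).$$
Summing these probabilities shows that $W=\sum_v w(v)$ has expectation $O(n\ell^2)$.

The sample is $J=J_1\cup J_2$, where the two parts are drawn independently.

- $J_1$: each $v$ marks a uniformly random set of $\min\{w(v),\deg v\}$ incident edges.
- $J_2$: each $v$ marks each incident edge independently with probability $\min\{1,k/\deg v\}$.

A *hub* for $v$ is a vertex $c$ with $\operatorname{dist}_{J_1}(v,c)\le\ell$ and $w(c)\ge\deg v$. Hubs are used only in the analysis.

**Lemma 1.** *With probability at least $1-1/n$, every vertex has a hub.*

*Proof.* Let $v$ have degree $\delta$. We claim that, except with probability $n^{-2}$, it has a $J_1$-neighbor $u$ with
$$\text{(a) } \deg u>2\delta\qquad\text{or}\qquad\text{(b) } w(u)\ge2\delta .$$

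Suppose at least half of the neighbors of $v$ have degree above $2\delta$. Since $v$ marks either all its edges or at least $8\ell$ random ones, it misses all these neighbors with probability at most $2^{-8\ell}$.

Otherwise, at least $\delta/2$ neighbors have degree at most $2\delta$. Each independently satisfies (b) with probability $\min\{1,4\ell/\delta\}$, and one that does marks all its edges, including the edge to $v$. The probability that none does is at most $e^{-2\ell}\le n^{-2}$. This proves the claim.

With probability at least $1-1/n$, the claim holds at all vertices. Starting from any $v$, take steps of type (a) until a step of type (b) is available, and then take that step. Each step of type (a) more than doubles the degree, so there are fewer than $\ell$ of them. The final vertex is a hub for $v$. ∎

Call an edge $uv\in E$ *far* if $\operatorname{dist}_J(u,v)>\sigma$.

**Lemma 2.** *Fix budgets and $J_1$ such that every vertex has a hub. The expected number of far edges, over the choice of $J_2$, is at most $2W/k$.*

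*Proof.* Fix a hub $h(v)$ for each $v$. For $e=uv\in E$, let $\mu(e)=\min\{\deg u,\deg v\}$. Call $e$ *critical* if $u$ and $v$ are more than $\sigma$ apart in $J_1\cup(J_2\setminus\{e\})$. We first show that, for every outcome of $J_2$,
$$\sum_{e\in J_2\text{ critical}}\mu(e)\le2W.\tag{1}$$

Form a multigraph $A$ on $V$ with one edge $h(u)h(v)$ for each critical edge $uv\in J_2$. Suppose $A$ has a cycle of length at most $2\ell$, counting loops and parallel pairs as cycles. Let $e=uv$ correspond to one of its edges. Going around the cycle the other way gives a $u$–$v$ walk made of at most $2\ell-1$ edges of $J_2\setminus\{e\}$ and at most $4\ell$ vertex-to-hub paths in $J_1$. Its length is at most $2\ell-1+4\ell^2\le\sigma$, contradicting the criticality of $e$. So $A$ has no such cycle.

It follows that every nonempty subgraph of $A$ has a vertex with at most two incident edges. Otherwise, at least $3\cdot2^{\ell-1}>n$ non-backtracking walks of length $\ell$ would start at one vertex. Two of them would end at the same vertex, giving a cycle of length at most $2\ell$.

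Now repeatedly delete from $A$ a vertex with at most two remaining edges, and charge those edges to it. An edge $e$ charged to $c$ has $\mu(e)\le w(c)$, because $c$ is a hub for one of its endpoints. This proves (1).

Let $p_e=\Pr[e\in J_2]$. Since $p_e\ge\min\{1,k/\mu(e)\}$, we have $1-p_e\le p_e\,\mu(e)/k$. A far edge is critical and lies outside $J_2$. Whether $e$ is critical is independent of whether $e\in J_2$. Therefore
$$\begin{aligned}
\mathbb E[\#\text{far edges}]&\le\sum_e\Pr[e\text{ critical}]\,(1-p_e)\\
&\le\frac1k\sum_e\Pr[e\text{ critical}]\,p_e\,\mu(e)
=\frac1k\,\mathbb E\Big[\sum_{e\in J_2\text{ critical}}\mu(e)\Big]\le\frac{2W}k. \qquad ∎
\end{aligned}$$

## 3. Two standard tools

### Random-shift clusters

Let $\theta=1-1/(10\sigma d)$. Each vertex $c$ independently draws a *shift* $s_c$ with $\Pr[s_c=j]=(1-\theta)\theta^j$ for integers $j\ge0$.

The *score* of $c$ at $v$ is $s_c-\operatorname{dist}_J(c,v)$. The vertex with the highest score *wins* $v$, with ties going to the smaller ID. The vertices won by $c$, if any, form a *cluster*.

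Let $B(v,r)$ be the ball of radius $r$ around $v$ in $J$. Let $N(v)\ge1$ be the number of clusters that meet $B(v,2\sigma)$.

**Lemma 3.** *Fix $J$.*

1. *For every $v$, we have $\mathbb E[N(v)-1]\le1/d$.*
2. *With probability at least $1-1/n$, all shifts are less than $R$. In that case the clusters, each with a rooted spanning tree in $J$ of depth less than $R$, can be computed in $O(R)$ rounds with $O(|J|)$ messages.*

*Proof.* (1) Fix $c$ and all shifts other than $s_c$. Suppose that with $s_c=j$, the vertex $c$ wins some $x\in B(v,2\sigma)$. Moving from $x$ to $v$ changes each finite score by at most $2\sigma$. So with $s_c=j+5\sigma$, the vertex $c$ wins $v$. Hence
$$\Pr[c\text{ wins }v]\ge\theta^{5\sigma}\Pr[c\text{ wins a vertex of }B(v,2\sigma)].$$
Summing over $c$ gives $\mathbb E N(v)\le\theta^{-5\sigma}\le(1-\frac1{2d})^{-1}\le1+1/d$.

(2) We have $\Pr[s_c\ge R]=\theta^R\le e^{-2\ell}\le n^{-2}$, which gives the probability bound.

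Each $c$ offers its own ID to itself at time $R-s_c$. Each vertex accepts the first ID offered to it, choosing the smallest in a tie. If the offer came from a neighbor, that neighbor becomes its parent. In the next round it offers the accepted ID to all its $J$-neighbors.

The ID of $c$ cannot reach $v$ before time $R-s_c+\operatorname{dist}_J(c,v)$. If $c$ wins $v$, it also wins every $x$ on a shortest $c$–$v$ path in $J$, since no score drops more than that of $c$ in moving from $x$ to $v$. By induction along the path, the winner's ID reaches $v$ exactly at that time and is accepted. The winning score is at least $s_v\ge0$, so $v$ has depth $\operatorname{dist}_J(c,v)\le s_c<R$. ∎

### Probes

An *exit* of a vertex set $S$ is an unmarked edge with exactly one endpoint in $S$. Suppose $V$ is partitioned into rooted trees, and each vertex knows its root's ID.

**Lemma 4.** *Each tree $S$ can run a randomized* probe *with the following guarantee. If $S$ has $f\ge1$ exits, any given exit is found with probability at least $1/(8f)$, and some exit is found with probability at least $1/8$.*

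*Running $t$ independent probes takes $O(\operatorname{diam}S+t\ell)$ rounds and $O(t\ell|S|)$ messages. All trees can do this simultaneously.*

*Proof.* Name each edge by the sorted pair of its endpoints' IDs, using $b$ bits, where $2\ell\le b=O(\ell)$. The root broadcasts a function $g(x)=ax+a'$ with $a,a'$ independent and uniform in $\mathbb F_{2^b}$. Its values, read as integers in $[0,2^b)$, are uniform and pairwise independent.

For $j=0,\dots,b$, each vertex of $S$ computes the XOR of the names of its unmarked edges $e$ with $g(e)<2^{b-j}$. For each $j$, the tree computes and broadcasts the XOR of these values. A vertex that recognizes a result as the name of one of its unmarked edges asks the other endpoint for its root. If the roots differ, the edge is an exit and is *found*. Pipelining, with at most one query per edge from each end, gives the stated costs.

Edges inside $S$ cancel in the XOR. So an exit $e$ is found whenever it is the only exit with $g(e)<2^{b-j}$. Since $f\le n^2/4$, there is a $j\le b$ with $2f\le2^j<4f$. For this $j$, the event has probability at least
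$$2^{-j}-(f-1)2^{-2j}\ge\frac1{8f}.$$
These $f$ events are disjoint, so one of them occurs with probability at least $1/8$. ∎

## 4. The algorithm

Call $v$ a *border vertex* if $B(v,\sigma)$ meets at least two clusters. Write $\operatorname{vol}C=\sum_{v\in C}\deg v$. The following steps run on a fixed schedule.

1. **Sample.** Mark $J=J_1\cup J_2$.

2. **Cluster.** Compute the clusters of Lemma 3.

3. **Mark the border.** Every border vertex of degree at most $kd$ marks all its edges.

4. **Probe.** Every cluster $C$ with $\operatorname{vol}C\le k|C|$ marks all edges incident to its vertices. Then every other cluster runs $32k\ell$ independent probes. When all probes have finished, the exits found are marked.

5. **Merge.** Start with the cluster trees as *fragments*, and run $64\ell$ Borůvka phases of $O(R(Q+1))$ rounds each. In a phase, every fragment flips a fair coin and runs one probe; replies to queries include the coin. A tails fragment that found an exit to a heads fragment marks one such exit. It attaches its tree through that edge and adopts the heads fragment's root.

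The border vertices are found as follows. After Step 2, each vertex knows the clusters of its $J$-neighbors. The endpoints of inter-cluster edges of $J$ start a flood in $J$ for $\sigma-1$ rounds, in which each vertex forwards at most once. The flood reaches exactly the border vertices and uses $O(|J|)$ messages.

## 5. Proof of the theorem

Call a cluster *bad* if

- (i) it is incident to more than $k$ far edges, or
- (ii) it contains a border vertex of degree greater than $kd$.

Clusters, border vertices and bad clusters are defined by the scores, whatever the shifts are. The expectations below refer to these definitions. By Lemma 3, Steps 2 and 3 compute the clusters and border vertices correctly, with trees of depth less than $R$, except with probability $1/n$.

**There are few bad clusters.** Fix budgets and $J_1$ such that every vertex has a hub. Each far edge touches at most two clusters. By Lemma 2, the expected number of clusters of type (i) is therefore at most $4W/k^2$.

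Suppose $C$ has type (ii), witnessed by $v$, and let $c$ be a hub for $v$. Then $w(c)>kd$ and $B(v,\sigma)\subseteq B(c,2\sigma)$. So $N(c)\ge2$, and $C$ is one of the $N(c)\le2(N(c)-1)$ clusters meeting $B(c,2\sigma)$. The number of clusters of type (ii) is thus at most
$$\sum_{c:\,w(c)>kd}2\,(N(c)-1).$$
The sum has at most $W/(kd)$ terms. By Lemma 3, its expectation is at most $2W/(kd^2)$.

Recall that $\mathbb EW=O(n\ell^2)$. By Lemma 1 and Markov's inequality, there are at most $Q$ bad clusters with probability $1-O(1/\ell)$.

**After Step 4, only bad clusters have exits.** Let $C$ be a cluster that is not bad, and let $uv$, with $u\in C$, be an exit after Step 3. If $uv$ were not far, then $u$ would be a border vertex. Its degree would be at most $kd$, so it would have marked $uv$. Hence every exit of $C$ is far, and $C$ has at most $k$ exits.

In Step 4, either $C$ marks all its edges or it probes. By Lemma 4, the probes miss a given exit with probability at most
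$$\Big(1-\frac1{8k}\Big)^{32k\ell}\le n^{-4}.$$
There are at most $n^2$ pairs of a cluster and one of its exits, so the claim fails with probability at most $n^{-2}$.

For the next two claims, assume that all shifts are less than $R$, that at most $Q$ clusters are bad, and that only bad clusters have exits after Step 4. We use one observation twice:

> (∗) A connected graph made of $t$ cluster trees and additional edges among their vertices has diameter less than $2Rt$.

Indeed, any two vertices are joined by a path that visits each tree at most once and uses at most $2R-2$ edges inside each.

**After Step 5, no fragment has an exit.** An exit of one fragment is also an exit of the fragment at its other end. So a fragment without exits never merges and never acquires an exit. Every fragment is therefore a single cluster or a union of bad clusters. By (∗), its tree has diameter less than $2R(Q+1)$, so each phase fits in its allotted time.

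In a phase, a fragment that has an exit finds one with probability at least $1/8$. The coins are independent of the probes, so it is absorbed into another fragment with probability at least $1/32$. Each phase thus multiplies the expected number of fragments with exits by at most $31/32$. The probability that one remains at the end is at most $n(31/32)^{64\ell}\le1/n$.

**Stretch.** Suppose that no final fragment has an exit. Let $P$ be a shortest path in $G$ between distinct vertices $u$ and $v$. Let $K$ be the union of the bad clusters and the clusters that meet $P$.

Each edge of $P$ either is marked or has both ends in one final fragment. In the second case, that fragment lies in $K$ and its tree lies in $H$. So $u$ and $v$ are in the same component of $H[K]$. This component consists of at most $\operatorname{dist}_G(u,v)+1+Q$ clusters. By (∗),
$$\operatorname{dist}_H(u,v)\le2R\big(\operatorname{dist}_G(u,v)+1+Q\big)\le4R\operatorname{dist}_G(u,v)+2RQ.$$
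Since $R=100d\ell^3$, the values $\alpha=4R$ and $\beta=2RQ$ satisfy the bounds in the theorem.

**Rounds.** Steps 1–3 take $O(R)$ rounds, Step 4 takes $O(R+k\ell^2)$, and Step 5 takes $O(\ell R(Q+1))$. The total is $O((\alpha+\beta)\ell+k\ell^2)$.

**Messages.** Let $M=\min\{m,nk\}$, and note that $M\ge n-1$.

- Steps 1 and 2 and the flood use $O(|J|)$ messages. Since $|J|\le m$ and $\mathbb E|J|\le\mathbb EW+nk$, we have $\mathbb E|J|=O(M\ell^2)$.
- A vertex $v$ is a border vertex with probability at most $\mathbb E[N(v)-1]\le1/d$. The marking in Step 3 therefore has expected cost at most $\sum_{v:\deg v\le kd}(\deg v)/d\le2M$.
- In Step 4, a cluster $C$ computes $|C|$ and $\operatorname{vol}C$ over its tree. In either case, it uses $O(\ell^2\min\{\operatorname{vol}C,\,k|C|\})$ messages. These costs sum to $O(M\ell^2)$.
- Step 5 uses $O(n\ell)$ messages per phase, and $O(n\ell^2)$ in all.

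By Markov's inequality, the total is $O(M\ell^3)$ with probability $1-O(1/\ell)$. Every edge of $H$ carried a message, so the same bound holds for the number of edges of $H$.

All the failure probabilities above sum to $O(1/\log n)$. This proves the theorem. ∎
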